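\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ones}{\mathbf 1}
\newcommand{\eps}{\boldsymbol\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\vecop}{vec}
\DeclareMathOperator{\vech}{vech}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Dynamic Spatial Panels with Unrestricted Factor Loadings:\\ $r+2$ Periods Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a dynamic spatial panel with $r$ common shocks, many units, and a fixed number $T$ of periods. Bai and Chen (2026) show that a quasi-likelihood estimator is consistent and asymptotically normal, assuming a random-effects model for the loadings and assuming identification. We dispense with the loading model and prove identification. On any strongly connected network whose positive weights are bounded away from zero, nonzero spatial and dynamic coefficients can be estimated at rate $\sqrt N$ as soon as $T\ge r+2$, provided every $r$ rows of the factor path are linearly independent. The loadings and the initial outcome are arbitrary, the factors may be weak, and no relevant regressor is needed. The bound is sharp on symmetric networks, and it falls to the sharp value $r+1$ on sufficiently asymmetric ones. With $T\ge2r+3$, the conditions on connectivity and on the factor path can be dropped. Under rank conditions on the regressors and loadings, the estimator is asymptotically normal and its covariance is consistently estimable.
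\end{abstract}

\section{Introduction}

Neighboring units may have similar outcomes because they influence one another, or because they respond in similar ways to common shocks. A dynamic spatial panel with interactive effects allows for both explanations. In a long panel the responses, or loadings, can be estimated unit by unit (Shi and Lee, 2017; Bai and Li, 2021). In a short panel they cannot. This paper asks how many periods are needed to separate the two explanations when the loadings are left unrestricted.

Our starting point is Theorem 1 of Bai and Chen (2026), which gives consistency and asymptotic normality of a Gaussian quasi-maximum likelihood (QML) estimator for fixed $T$. It rests on two groups of hypotheses. The first is their spatially enriched random-loadings (SERL) specification, under which the loadings are linear in finitely many controls, with residuals that are independent across units. The second consists of high-level conditions: the limiting criterion has a unique maximizer, and the Hessian and the predictable score covariance have positive definite limits. We obtain consistency and asymptotic normality without either group. The estimator must change, because the QML score is not centered when SERL fails (Remark~\ref{rem:qml}).

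Two earlier spatial papers allow unrestricted loadings with fixed $T$. Kuersteiner and Prucha (2020) develop linear-quadratic GMM, with identification expressed through conditions on the limits of sample moments. Li, Miao, and Yang (2026) obtain asymptotically normal M-estimators from adjusted concentrated scores. To our knowledge, neither determines the number of periods needed for global identification. The issue is a real one, since quasi-differenced moments can have false solutions (Hayakawa, 2016). For models without spatial interaction, Hayakawa and Yamagata (2026) establish local identification. Bai and Mones (2025) prove global identification for almost every factor path from $2r+2$ observations per unit, including the initial one. Higgins (2021) obtains the rate $\sqrt N$ with possibly weak factors, under a rank condition that requires relevant regressors and $T\ge2r+1$.

We show that spatial interaction cuts these requirements roughly in half. The reason is that a shock passes through the spatial multiplier once in each period. Its effect after $j$ periods is therefore a polynomial of degree $j+1$ in that multiplier. If two parameter values fit the same data, an exact identity equates the forward responses under one value with the backward responses under the other. Once two linear combinations of the periods are free of the factors, the degrees on the two sides cannot match.

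The moment conditions combine familiar ingredients: the removal of factors by quasi-differencing (Ahn, Lee, and Schmidt, 2013), quadratic spatial moments (Kelejian and Prucha, 1999), and the centering and covariance adjustments of Li, Miao, and Yang (2026). Our contribution is the global identification bound, the limit theory that follows from it, and the matching impossibility results.

Section~\ref{sec:model} sets out the model and the moments. Section~\ref{sec:theory} gives the rate and the limiting distribution. Section~\ref{sec:lower} shows that fewer periods do not suffice, Section~\ref{sec:extension} allows serially correlated errors, and Section~\ref{sec:conclusion} concludes. The longer proofs are in the appendix.

\section{Dynamic Spatial Panel Model with Unrestricted Loadings}\label{sec:model}

\subsection{Model}

The outcomes $y_t\in\R^N$ satisfy
\begin{equation}\label{eq:model}
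y_t=\rho Wy_t+\phi y_{t-1}+X_t\beta+\ones_N\delta_t+\Lambda f_t+\varepsilon_t,
\qquad t=1,\dots,T.
\end{equation}
The weights $W$, the regressors $X_t$, and the initial outcome $y_0$ are observed. The loading matrix $\Lambda$ is $N\times r$ with rows $\lambda_i'$, and $F=(f_1,\dots,f_T)'$ is the factor path. We take $T>r\ge1$ unless stated otherwise. Write $\theta=(\rho,\phi,\beta')'$ and $B(\rho)=I_N-\rho W$, and let $\theta_0$ be the true value.

Let $Y=(y_1,\dots,y_T)$ and $X\cdot b=(X_1b,\dots,X_Tb)$. Let $\eps$ be the $N\times T$ error matrix, with rows $\varepsilon_i'$. Denote the coordinate vectors of $\R^T$ by $e_t$, and let $L$ be the $T\times T$ matrix with ones on the first subdiagonal and zeros elsewhere. The residual matrix
\[
U(\theta):=B(\rho)Y-\phi(YL'+y_0e_1')-X\cdot\beta
\]
satisfies $U(\theta_0)=\ones_N\delta'+\Lambda F'+\eps$.

Let $Z$ collect $y_0,X_1,\dots,X_T$ and any fixed number of other exogenous variables, such as their spatial lags. With $V:=(Y,WY,Z)$, we have $U(\theta)=VS(\theta)$ for a matrix $S(\theta)$ of fixed dimension that is affine in $\theta$. Define
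\[
\mathcal C(\theta):=I_T\otimes B(\rho)-\phi L\otimes I_N,
\qquad
\mathcal G(\theta):=\begin{pmatrix}I_{NT}\\ I_T\otimes W\\0\end{pmatrix}\mathcal C(\theta)^{-1}.
\]
Then $\mathcal G(\theta_0)$ is the response of $\vecop V$ to $\vecop\eps$, and for any $\theta$ and $\tilde\theta$,
\begin{equation}\label{eq:SG}
\{S(\tilde\theta)'\otimes I_N\}\,\mathcal G(\theta)=\mathcal C(\tilde\theta)\mathcal C(\theta)^{-1}.
\end{equation}

\begin{remark}[Notation]
For $N\times N$ matrices, $\langle A_1,A_2\rangle:=N^{-1}\tr(A_2^*A_1)$ and $\|A\|_N^2:=\langle A,A\rangle$, where $*$ is the conjugate transpose. For a matrix $\mathcal K$ made of $N\times N$ blocks, $\langle\mathcal K,A\rangle$ is the matrix with entries $\langle\mathcal K_{st},A\rangle$. A fixed-dimensional matrix that multiplies a block matrix stands for its Kronecker product with $I_N$. We write $A^{-\prime}$ for the inverse transpose, $\sigma_k(A)$ for the $k$th largest singular value, and $x_+=\max(x,0)$. The positive constants $c$ and $C$ do not depend on $N$.
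\end{remark}

\subsection{Errors, Loadings, and Weights}

We condition on the design $(W,Z,\Lambda,F,\delta)$ and treat it as nonrandom.

\begin{assumption}[Idiosyncratic errors]\label{ass:errors}
The vectors $\varepsilon_i$ are independent, with mean zero and common diagonal covariance matrix $D_0$. For some $q\in(2,4]$, $\E\|\varepsilon_i\|^{2q}\le C$.
\end{assumption}

\begin{assumption}[Boundedness]\label{ass:bounded}\leavevmode
\begin{enumerate}
\item The pair $(\theta_0,D_0)$ lies in a fixed compact set $\Theta$ of pairs $(\theta,D)$, with $D=\diag(d_1,\dots,d_T)$, on which $d_t>0$ and $|\rho|\le\bar\rho<1$.
\item The matrix $W$ is nonnegative, with zero diagonal, row sums at most one, and $\|W\|_N\ge c$. The absolute column sums of $W$ and of $B(\rho)^{-1}$, $|\rho|\le\bar\rho$, are at most $C$.
\item $\|F\|+\|\delta\|\le C$ and $N^{-1}\sum_i(\|\lambda_i\|+\|Z_{i\cdot}\|)^q\le C$.
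\end{enumerate}
\end{assumption}

Assumption~\ref{ass:errors} is the error assumption of Bai and Chen without identical distributions. Under Assumption~\ref{ass:bounded}, the loadings may depend in any way on one another, on the network, on the regressors, and on $y_0$. Dynamic stability is not required.

\begin{remark}[QML without SERL]\label{rem:qml}
Take $\rho_0\ge0$ and $\phi_0=0$, with $\beta_0=0$ and $\delta=0$. Draw the loadings independently of $Z$, with mean zero and $\Var(\vecop\Lambda)=I_r\otimes\{I_N+\kappa(W+W')\}$ for a small $\kappa>0$. Put $\Sigma_u=FF'+D_0$. At the truth, the normalized QML score for $\rho$ is
\[
N^{-1}\tr\{\Sigma_u^{-1}U(\theta_0)'WB(\rho_0)^{-1}U(\theta_0)\}-TN^{-1}\tr\{WB(\rho_0)^{-1}\}.
\]
Its mean is $\kappa\tr(F'\Sigma_u^{-1}F)\langle WB(\rho_0)^{-1},W+W'\rangle$. The last factor is at least $\|W\|_N^2$, so the mean does not vanish as $N$ grows.
\end{remark}

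\subsection{Factors and Network Structure}

We say that $F$ is in \emph{general position} if every $r$ of its rows are linearly independent. This holds for almost every $F$ and permits a constant factor. We say that $W$ is \emph{rich} or \emph{strongly asymmetric} if, respectively,
\[
\Big\|\sum_{j=0}^{T^2}\pi_jW^j\Big\|_N\ge c\|\pi\|
\qquad\text{or}\qquad
\Big\|\sum_{j,l=0}^{T}\pi_{jl}W^j(W')^l\Big\|_N\ge c\|\pi\|
\]
for all real coefficient arrays $\pi$ and all large $N$. Both properties concern only the observed weights. The first extends the independence of $I_N$, $W$, and $W^2$ used by Bramoull\'e, Djebbari, and Fortin (2009).

\begin{remark}[Connected networks are rich]
Suppose the network is strongly connected and its positive weights are at least $c$. Out-degrees are then bounded, so for large $N$ each unit $i$ starts a shortest path $i=i_0,i_1,\dots,i_{T^2}$. The matrix with $(j,l)$ entry $(W^l)_{ii_j}$ is triangular, with entries in $[0,1]$ and diagonal entries at least $c^{T^2}$. Hence every row of $\sum_l\pi_lW^l$ has norm at least a constant times $\|\pi\|$.

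The same argument, applied to paths with $j$ forward steps followed by $l$ backward steps, gives an example of strong asymmetry. Take an equally weighted directed network with all in- and out-degrees equal to a fixed $d\ge2$, and with no cycle of length at most $4T$ when directions are ignored.
\end{remark}

\subsection{Moment Conditions}

Let $\alpha=(\theta,D,H)$, where $H$ is $T\times(T-r)$ with orthonormal columns. The true value $H_0$ is any such matrix with $F'H_0=0$. Put $J=I_N-N^{-1}\ones_N\ones_N'$, and let $A_j=JW^jJ$ and $A_{-j}=A_j'$ for $j\ge0$. For every integer $j$, define
\begin{equation}\label{eq:moments}
m_j(\alpha):=\big\{N^{-1}V'A_jU(\theta)-\langle\mathcal G(\theta),A_j\rangle D\big\}H.
\end{equation}
We have $A_jU(\theta_0)H_0=A_j\eps H_0$ and $N^{-1}\E(V'A_j\eps)=\langle\mathcal G(\theta_0),A_j\rangle D_0$. Therefore $\E m_j(\alpha_0)=0$ for all loadings and initial outcomes.

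\section{Inferential Theory with Fixed $T$}\label{sec:theory}

\subsection{Sample Criterion}

Choose integers $n_N\to\infty$, at any rate. Let $m(\alpha)$ stack the entries of $m_j(\alpha)/|j|!$ for $|j|\le n_N$. The estimator $\hat\alpha$ is a global minimizer of $\|m(\alpha)\|$ over $(\theta,D)\in\Theta$ and $H'H=I_{T-r}$. The criterion depends on $H$ only through its column space. No general-position restriction is imposed in the minimization.

\subsection{Identification and Rate of Convergence}

Take two parameter values $\alpha$ and $\tilde\alpha$, and put
\[
\mathcal M:=\mathcal C(\tilde\theta)\mathcal C(\theta)^{-1},
\qquad
\mathcal K:=\mathcal MD-\tilde D\mathcal M^{-\prime}.
\]
By \eqref{eq:SG},
\begin{align*}
\tilde H'S(\tilde\theta)'m_j(\alpha)
&=\tilde H'\{N^{-1}U(\tilde\theta)'A_jU(\theta)-\langle\mathcal M,A_j\rangle D\}H,\\
m_{-j}(\tilde\alpha)'S(\theta)H
&=\tilde H'\{N^{-1}U(\tilde\theta)'A_jU(\theta)-\tilde D\langle\mathcal M^{-\prime},A_j\rangle\}H.
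\end{align*}
Subtraction gives the exact identity
\begin{equation}\label{eq:identity}
m_{-j}(\tilde\alpha)'S(\theta)H-\tilde H'S(\tilde\theta)'m_j(\alpha)
=\tilde H'\langle\mathcal K,A_j\rangle H.
\end{equation}
Its right side contains no outcomes, regressors, or loadings. Identification thus reduces to bounding $\tilde H'\mathcal KH$ from below, which we do in three settings.

\begin{assumption}[Number of periods]\label{ass:periods}
One of the following holds.
\begin{enumerate}
\item[(a)] $T\ge r+2$, $W$ is rich, $F$ is in general position, and $\rho_0\phi_0\ne0$.
\item[(b)] $T\ge r+1$, $W$ is strongly asymmetric, $F$ is in general position, and $\rho_0\phi_0\ne0$.
\item[(c)] $T\ge2r+3$.
\end{enumerate}
The true parameters may vary with $N$. In that case the conditions on $(\rho_0,\phi_0,F)$ in (a) and (b) are required of every limit point.
\end{assumption}

\begin{proposition}[Global identification bound]\label{prop:separation}
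Under Assumptions~\ref{ass:bounded} and \ref{ass:periods}, there is a constant $C$ such that, for all large $N$, every sample, and every admissible $\tilde\alpha$,
\[
|\tilde\rho-\rho_0|+|\rho_0|\,|\tilde\phi-\phi_0|
\le C\{\|m(\tilde\alpha)\|+\|m(\alpha_0)\|\}.
\]
\end{proposition}

The proof is in Appendix~\ref{app:separation}. Appendix~\ref{app:forms} shows that $\|m(\alpha_0)\|=O_p(N^{-1/2})$. Since $\|m(\hat\alpha)\|\le\|m(\alpha_0)\|$, we obtain the first main result.

\begin{theorem}[Uniform root-$N$ consistency]\label{thm:rate}
Under Assumptions~\ref{ass:errors}--\ref{ass:periods},
\[
|\hat\rho-\rho_0|+|\rho_0|\,|\hat\phi-\phi_0|=O_p(N^{-1/2}).
\]
\end{theorem}

The theorem holds along every admissible sequence of designs, so it is uniform over the loadings and initial outcomes. It does not require $\beta_0$, $F$, or $D_0$ to be identified.

It also requires only an upper bound on the number of factors. A path in general position with fewer than $r$ columns can be completed by generic columns with zero loadings. On a rich network one may therefore set $r=T-2$. With the six periods in the application of Bai and Chen, this allows four factors, where their covariance count allows three.

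\subsection{Asymptotic Normality and Covariance Estimation}

The limiting distribution involves the remaining parameters, so we add conditions on the regressors and on factor strength.

\begin{assumption}[Rank conditions]\label{ass:rank}
The values $(\theta_0,D_0,F)$ are fixed, $(\theta_0,D_0)$ is interior to $\Theta$, and $F$ is in general position. For all large $N$:
\begin{enumerate}
\item $\sigma_{r+1}\{N^{-1}Z'J(\Lambda F'+X\cdot b)\}\ge c\|b\|-CN^{-1/2}$ whenever $\beta_0-b$ is admissible.
\item $\sigma_r(N^{-1}\Lambda'J\Lambda)\ge c$. If $T\le2r$, then also $\sigma_{2r+1-T}(N^{-1}Z'J\Lambda)\ge c$.
\item The covariance matrix of $(\varepsilon_i',\vech(\varepsilon_i\varepsilon_i')')'$ has eigenvalues at least $c$ for every $i$.
\end{enumerate}
\end{assumption}

Conditions 1--3 involve neither $W$ nor $(\rho_0,\phi_0)$. Something like condition 1 is unavoidable: if $\Lambda F'+X\cdot b$ has rank $r$, then $\beta_0-b$ fits as well as $\beta_0$. By Weyl's inequality, condition 1 holds for all loadings if $\sigma_{2r+1}\{N^{-1}Z'J(X\cdot b)\}\ge c\|b\|$, a noncollinearity condition of the type in Moon and Weidner (2015) and Higgins (2021). For any $T>r$, conditions 1 and 2 both hold if $N^{-1}Z'J(\Lambda,X_1,\dots,X_T)$ has a limit of full column rank.

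Normalize $F=(I_r,F_2')'$. Near the truth we may take $H=(-F_2,I_{T-r})'(I_{T-r}+F_2F_2')^{-1/2}$ and identify $\alpha$ with the vector $(\theta',d_1,\dots,d_T,\vecop(F_2)')'$. Define
\[
G:=\E\nabla m(\alpha_0),\qquad
\Omega:=N\Var m(\alpha_0),\qquad
\Sigma_N:=(G'G)^{-1}G'\Omega G(G'G)^{-1}.
\]

To estimate $\Omega$, index the entries of $m$ by $a=(j,s,u)$, where $v_s$ is column $s$ of $V$ and $h_u$ is column $u$ of $H$. Entry $a$ of $m(\alpha)$ equals $N^{-1}\sum_i\xi_{a,i}(\alpha)$, where
\begin{align*}
\xi_{a,i}(\alpha)&:=\frac1{|j|!}(A_j'v_s)_i\,\{JU(\theta)h_u\}_i-\tr(Q_{a,ii}D),\\
Q_{a,il}&:=\frac1{|j|!}\,h_u\big((A_j'\mathcal G_{s1}(\theta))_{il},\dots,(A_j'\mathcal G_{sT}(\theta))_{il}\big)\in\R^{T\times T}.
\end{align*}
Following Li, Miao, and Yang (2026), we add a cross-unit correction to the outer product. With hats denoting evaluation at $\hat\alpha$, let
\begin{equation}\label{eq:Omegahat}
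\hat\Omega_{ab}:=\frac1N\sum_i\hat\xi_{a,i}\hat\xi_{b,i}
+\frac1N\sum_{i\ne l}\tr(\hat Q_{a,il}\hat D\hat Q_{b,li}\hat D).
\end{equation}
Let $\hat\Sigma$ be $\Sigma_N$ with $(G,\Omega)$ replaced by $(\nabla m(\hat\alpha),\hat\Omega)$.

\begin{theorem}[Asymptotic normality]\label{thm:normal}
Let Assumptions~\ref{ass:errors}--\ref{ass:rank} hold. If $\rho_0=0$, which is allowed in case (c), suppose also that $(F,D_0)$ lies outside a Lebesgue-null set that depends only on $(T,r,\phi_0)$. Then the eigenvalues of $G'G$ and $\Sigma_N$ are bounded away from zero and infinity for large $N$, $\hat\Sigma-\Sigma_N\to0$ in probability, and
\[
\hat\Sigma^{-1/2}\sqrt N(\hat\alpha-\alpha_0)\Rightarrow\mathcal N(0,I).
\]
\end{theorem}

The proof is in Appendix~\ref{app:normal}. Global identification and nonsingularity of the Jacobian and of the covariance are conclusions here, and no design moment is assumed to converge. When $T\ge2r+3$, the theorem covers every interior $\theta_0$, including $\rho_0=0$, $\phi_0=0$, and $\beta_0=0$.

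\section{The Minimal Number of Periods}\label{sec:lower}

The following lower bounds apply to all estimators. Each construction has $y_0=0$, $\beta=0$, $\delta=0$, and Gaussian errors. The loadings are drawn from a Gaussian law with bounded variances, independently of the errors. They satisfy Assumption~\ref{ass:bounded} with probability as close to one as desired when $C$ is large. Any guarantee that is uniform over fixed loadings must therefore hold in these constructions as well.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $W$ satisfy Assumption~\ref{ass:bounded}, and let $|\rho|\le\bar\rho$.
\begin{enumerate}
\item[(i)] Let $W$ be symmetric, $T=r+1$, and $\phi\ne0$. For every $\tau<1$ close enough to one, $(\rho,\phi)$ and $(\rho,\tau\phi)$ can generate the same distribution of $Y$, with $D=I_T$ and both factor paths in general position.
\item[(ii)] If $T\le r$, any two values of $(\rho,\phi)$ can generate the same distribution of $Y$.
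\item[(iii)] Let $W$ be symmetric and $r<T\le2r+1$. For a small $c>0$, $(\rho,0)$ and $(\rho,cN^{-1/4})$ can generate distributions at total variation distance at most $1/2$, with both factor paths fixed and in general position.
\item[(iv)] For every $T$ and $0<\tilde\phi<\phi$, the values $(0,\phi)$ and $(0,\tilde\phi)$ can generate the same distribution of $Y$, for suitable diagonal error covariances.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. By Theorem~\ref{thm:rate} and part (i), exactly $r+2$ periods are needed on every symmetric rich network, such as a ring. By part (ii), exactly $r+1$ are needed on every strongly asymmetric network. Parts (iii) and (iv) show what can fail at $\phi_0=0$ and at $\rho_0=0$. In particular, the bound in case (c) cannot be lowered to $2r+1$, and the factor $|\rho_0|$ in Theorem~\ref{thm:rate} cannot be removed.

\section{Model Extension: Serially Correlated Errors}\label{sec:extension}

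One more period allows the error covariance over time to be unrestricted. Let $D_0$ be any positive definite matrix, and let $D$ in \eqref{eq:moments} range over a compact set of positive definite matrices that contains it.

\begin{proposition}\label{prop:serial}
Let Assumptions~\ref{ass:errors} and \ref{ass:bounded} hold with this change and with fixed true parameters. Suppose that $T\ge r+3$, $W$ is rich, $\rho_0\phi_0\ne0$, and both $(F,D_0e_1,D_0e_2)$ and $(F,D_0e_1,e_T)$ have full column rank. Then $|\hat\rho-\rho_0|+|\hat\phi-\phi_0|=O_p(N^{-1/2})$.
\end{proposition}

For each $D_0$, the two rank conditions hold for almost every $F$. The proof is at the end of Appendix~\ref{app:separation}.

\section{Conclusion}\label{sec:conclusion}

Fixed-$T$ inference in a dynamic spatial panel requires neither a model for the loadings nor an assumption that the criterion identifies the parameters. When the spatial and dynamic coefficients are nonzero and the factors are in general position, $r+2$ periods suffice on rich networks, and fewer do not suffice on symmetric ones.

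Two questions remain open. We make no efficiency claim, and QML may be more precise when SERL is correct. Also, with no restriction on connectivity, the factor path, or $\phi_0$, the number of periods needed for the rate in Theorem~\ref{thm:rate} is $2r+2$ or $2r+3$, and we have not determined which.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ahn, S. C., Y. H. Lee, and P. Schmidt (2013). Panel data models with multiple time-varying individual effects. \emph{Journal of Econometrics} 174, 1--14.

Anderson, T. W., and H. Rubin (1956). Statistical inference in factor analysis. \emph{Proceedings of the Third Berkeley Symposium} 5, 111--150.

Bai, J., and J. C. Chen (2026). Fixed-$T$ dynamic spatial panel model with common shocks. arXiv:2608.22499.

Bai, J., and K. Li (2021). Dynamic spatial panel data models with common shocks. \emph{Journal of Econometrics} 224, 134--160.

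Bai, J., and P. Mones (2025). Global identification of dynamic panel models with interactive effects. arXiv:2504.14354.

Bramoull\'e, Y., H. Djebbari, and B. Fortin (2009). Identification of peer effects through social networks. \emph{Journal of Econometrics} 150, 41--55.

Hayakawa, K. (2016). Identification problem of GMM estimators for short panel data models with interactive fixed effects. \emph{Economics Letters} 139, 22--26.

Hayakawa, K., and T. Yamagata (2026). A covariance structure approach to identification and estimation in short linear panel regressions with dynamics, endogeneity, and interactive fixed effects. arXiv:2612.21272.

Higgins, A. (2021). Fixed $T$ estimation of linear panel data models with interactive fixed effects. arXiv:2110.05579.

Kelejian, H. H., and I. R. Prucha (1999). A generalized moments estimator for the autoregressive parameter in a spatial model. \emph{International Economic Review} 40, 509--533.

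Kuersteiner, G. M., and I. R. Prucha (2020). Dynamic spatial panel models: Networks, common shocks, and sequential exogeneity. \emph{Econometrica} 88, 2109--2146.

Li, L., K. Miao, and Z. Yang (2026). Dynamic spatial panel data models with interactive fixed effects: M-estimation and inference under fixed or relatively small $T$. Available at \texttt{ink.library.smu.edu.sg/soe\_research/2864}.

Li, L., and Z. Yang (2021). Spatial dynamic panel data models with correlated random effects. \emph{Journal of Econometrics} 221, 424--454.

McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. \emph{Annals of Probability} 2, 620--628.

Moon, H. R., and M. Weidner (2015). Linear regression for panel with unknown number of factors as interactive fixed effects. \emph{Econometrica} 83, 1543--1579.

Shi, W., and L.-F. Lee (2017). Spatial dynamic panel data models with interactive fixed effects. \emph{Journal of Econometrics} 197, 323--347.

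von Bahr, B., and C.-G. Esseen (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Annals of Mathematical Statistics} 36, 299--303.

\endgroup

\appendix
\begin{center}\textbf{\large Appendix: Proofs}\end{center}

\section{Linear-Quadratic Forms}\label{app:forms}

We use two published results on martingale differences $x_i$. The first is $\E|\sum_ix_i|^p\le2\sum_i\E|x_i|^p$ for $1\le p\le2$ (von Bahr and Esseen, 1965). The second is that $\sum_ix_i\Rightarrow\mathcal N(0,1)$ for an array with $\E\max_ix_i^2\to0$ and $\sum_ix_i^2\to1$ in probability (McLeish, 1974, Theorem 2.3).

\begin{lemma}\label{lem:forms}
Let Assumption~\ref{ass:errors} hold. Let nonrandom $\mu_i$ and $Q_{il}$ satisfy $N^{-1}\sum_i\|\mu_i\|^q\le C$ and $\max_i\sum_l(\|Q_{il}\|+\|Q_{li}\|)\le C$. Put
\[
\xi_i=\varepsilon_i'\Big(\mu_i+\sum_lQ_{il}\varepsilon_l\Big)-\tr(Q_{ii}D_0),
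\qquad \psi=N^{-1/2}\sum_i\xi_i.
\]
Then:
\begin{enumerate}
\item[(i)] $\Var\psi=N^{-1}\sum_i\E\xi_i^2+N^{-1}\sum_{i\ne l}\tr(Q_{il}D_0Q_{li}D_0)\le C$.
\item[(ii)] $\E|N^{-1}\sum_i(\xi_i^2-\E\xi_i^2)|\le CN^{2/q-1}$.
\item[(iii)] If $\Var\psi\ge c$, then $\psi/\sqrt{\Var\psi}\Rightarrow\mathcal N(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_i=1+\|\mu_i\|$. Minkowski's inequality gives $\|\xi_i\|_{L^q}\le Cb_i$. For $i\ne l$, the only correlated terms of $\xi_i$ and $\xi_l$ are $\varepsilon_i'Q_{il}\varepsilon_l$ and $\varepsilon_l'Q_{li}\varepsilon_i$. This proves (i).

For (ii), put $p=q/2$ and replace $\varepsilon_l$ by an independent copy. For $i\ne l$, this changes $\xi_i$ by at most $C\|Q_{il}\|$ in $L^q$. It therefore changes $\sum_i\xi_i^2$ by at most $C(b_l^2+\sum_i\|Q_{il}\|b_i)$ in $L^p$. By Jensen's inequality, the same bound holds for the $l$th Doob martingale difference of $\sum_i\xi_i^2$. The $p$th powers of these bounds sum to $O(N)$, so the von Bahr--Esseen inequality gives (ii).

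For (iii), assign each pair of units to its larger index, as in Li and Yang (2021). That is, replace $Q_{il}$ by $Q_{il}+Q_{li}'$ for $l<i$ and by zero for $l>i$. The sum $\psi$ is unchanged, and the new $\xi_i$ are martingale differences. By (ii), $N^{-1}\sum_i\xi_i^2-\Var\psi\to0$ in probability. Also $\E\max_i\xi_i^2/N\le CN^{2/q-1}$. McLeish's theorem applies.
\end{proof}

The matrices $\mathcal G(\theta)$ and their first two derivatives have bounded absolute row and column sums. Those of $A_j$ are at most $C^{|j|+1}$. Such sums also bound the operator norm on $\ell^q$. Hence Lemma~\ref{lem:forms} applies to each centered entry of $N^{-1/2}V'A_jV/C^{|j|+1}$. The moment $m_j(\alpha)$ is affine in $N^{-1}V'A_jV$, and the numbers $C^{|j|+1}/|j|!$ are summable. It follows that $\|m(\alpha_0)\|=O_p(N^{-1/2})$. In the setting of Theorem~\ref{thm:normal}, it also follows that
\begin{equation}\label{eq:smooth}
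\|G\|+\|\Omega\|\le C,\qquad
\|\nabla m(\alpha_0)-G\|=O_p(N^{-1/2}),\qquad
\sup\|\nabla^2m(\alpha)\|=O_p(1),
\end{equation}
where the supremum is over a neighborhood of $\alpha_0$.

\section{Global Identification}\label{app:separation}

This appendix proves Propositions~\ref{prop:separation} and \ref{prop:serial}. We drop the subscript zero from the true values.

If $F$ is in general position, then every $T-r$ rows of $H$ are linearly independent. Otherwise some nonzero $k\in\col H$ would have at most $r$ nonzero entries, and $F'k=0$ would be a dependence among $r$ rows of $F$.

\subsection{Reduction to a Limiting Relation}

Let $R=I_T-\phi L$, $R_w=R-\rho wI_T$, and $z(w)=w/(1-\rho w)$. Define $\tilde R$, $\tilde R_w$, and $\tilde z$ in the same way from $\tilde\theta$. These matrices commute. Put
\[
P:=\rho\tilde R-\tilde\rho R=p_0I_T+p_1L,\qquad
p_0=\rho-\tilde\rho,\quad p_1=\rho(\phi-\tilde\phi)-\phi p_0.
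\]
It suffices to bound the norm of $p=(p_0,p_1)$. Define
\[
\Phi(w):=wPR^{-1}R_w^{-1},\qquad \tilde\Phi(w):=wP\tilde R^{-1}\tilde R_w^{-1}.
\]
Direct multiplication gives $\tilde R_wR_w^{-1}=\tilde RR^{-1}+\Phi(w)$ and $R_w\tilde R_w^{-1}=R\tilde R^{-1}-\tilde\Phi(w)$. Substituting $W$ for $w$ in each entry yields
\begin{equation}\label{eq:K}
\mathcal K=K_0\otimes I_N+\Phi(W)D+\tilde D\tilde\Phi(W)',
\qquad K_0:=\tilde RR^{-1}D-\tilde DR'\tilde R^{-\prime}.
\end{equation}

Suppose Proposition~\ref{prop:separation} fails. Then $\{\|m(\tilde\alpha)\|+\|m(\alpha)\|\}/\|p\|\to0$ along some sequence of samples and parameters with $N\to\infty$. Let $\mathsf X$ be any block of $\tilde H'\mathcal KH/\|p\|$. By \eqref{eq:identity}, $\langle\mathsf X,A_j\rangle\to0$ for each fixed $j$.

The entries of $\Phi/\|p\|$ and $\tilde\Phi/\|p\|$ are analytic and uniformly bounded on a disk of radius greater than one. Thus
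\[
\mathsf X=x_0I_N+\sum_{j\ge1}\{x_jW^j+x_{-j}(W')^j\},
\qquad |x_{\pm j}|\le C\kappa^j\quad(j\ge1),
\]
for some $\kappa<1$. The row-sum condition gives $\|W^j\|_N\le1$. Since $\langle\mathsf X,J\rangle\to0$, the coefficient $x_0$ is bounded, and so is $\|\mathsf X\|_N$.

For fixed $j\ge0$, $A_j-W^j$ has rank at most two and bounded norm. Hence $\langle\mathsf X,W^j\rangle$ and $\langle\mathsf X,(W')^j\rangle$ tend to zero. Expanding $\langle\mathsf X,\mathsf X\rangle$ and using dominated convergence gives $\|\mathsf X\|_N\to0$.

Pass to a subsequence along which $\alpha$, $\tilde\alpha$, $F$, $p/\|p\|$, and the coefficients $x_0$ converge. From now on these symbols denote their limits, and $P$ is formed from the limiting \emph{unit} vector $p$. Note that $p_0=0$ implies $\tilde\rho=\rho$. Write $\approx$ for equality up to terms whose blocks tend to zero in $\|\cdot\|_N$. Because the spatial multipliers are uniformly bounded, replacing parameters by their limits produces only such terms. For a constant matrix $X_0$, we therefore have
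\begin{equation}\label{eq:limit}
X_0\otimes I_N+\tilde H'\{\Phi(W)D+\tilde D\tilde\Phi(W)'\}H\approx0.
\end{equation}
We show that \eqref{eq:limit} is impossible in each case of Assumption~\ref{ass:periods}.

\subsection{Cases (a) and (b): Comparing Degrees}

Since $wR_w^{-1}=z(R-\rho\phi zL)^{-1}$ at $z=z(w)$,
\begin{equation}\label{eq:expansion}
\Phi=\sum_{j=0}^{T-1}z^{j+1}(\rho\phi)^jPL^jR^{-j-2}.
\end{equation}
The analogous expansion holds for $\tilde\Phi$ in $\tilde z$. For nonzero $h\in\col\tilde H$ and $k\in\col H$, relation \eqref{eq:limit} gives
\begin{equation}\label{eq:fg}
f(z(W))\approx g(\tilde z(W))'.
\end{equation}
Here $f=\text{constant}+h'\Phi Dk$ is a polynomial in $z$, and $g=-k'\tilde\Phi\tilde Dh$ is a polynomial in $\tilde z$. Both have degree at most $T$. We assign degree zero to all constants.

Let $\first(k)$ and $\last(k)$ be the positions of the first and last nonzero entries of a vector. Set $\nu=0$ if $p_0\ne0$, and $\nu=1$ otherwise. The vector $PL^jR^{-j-2}Dk$ has its first nonzero entry at position $\first(Dk)+j+\nu$, and is zero if that number exceeds $T$. Because $\rho\phi\ne0$, \eqref{eq:expansion} gives
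\begin{equation}\label{eq:degf}
\deg f=\{\last(h)-\first(Dk)+1-\nu\}_+.
\end{equation}
In the same way,
\begin{equation}\label{eq:degg}
\deg g=\{\last(k)-\first(\tilde Dh)+1-\nu\}_+\ \text{ if }\tilde\rho\tilde\phi\ne0,
\qquad
\deg g\le1\ \text{ if }\tilde\rho\tilde\phi=0.
\end{equation}

\begin{lemma}\label{lem:degree}
Let $W$ be rich, and let $(f_1,g_1)$ and $(f_2,g_2)$ be real polynomials of degree at most $T$ that satisfy \eqref{eq:fg}. Then $f_i$ is constant if and only if $g_i$ is constant. Moreover, $\deg g_1\le\deg g_2$ implies $\deg f_1\le\deg f_2$.
\end{lemma}

\begin{proof}
Suppose a polynomial $\pi$ of degree at most $T^2$ satisfies $\pi(z(W))\approx0$. Multiplying by $B(\rho)^{\deg\pi}$ and using richness shows that $\pi=0$. The same holds for $\tilde z$. This proves the first claim, and also the second when $g_2$ is constant.

Now let $n=\deg g_2\ge1$, and define
\[
\Pi(x,y):=\prod_{\zeta:\,g_2(\zeta)=y}\{x-g_1(\zeta)\}=x^n+\sum_{i=1}^na_i(y)x^{n-i},
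\]
where the product is over the complex roots, with multiplicity. Each $a_i$ is a symmetric polynomial in these roots, so it is a real polynomial in $y$. As $|y|\to\infty$, the roots are $O(|y|^{1/n})$, and hence $g_1(\zeta)=O(|y|)$. Thus $\deg a_i\le i$. By construction, $\Pi(g_1,g_2)=0$.

All matrices in \eqref{eq:fg} have bounded operator norms, so such relations can be added and multiplied. This gives
\[
\Pi(f_1,f_2)(z(W))\approx\Pi(g_1,g_2)(\tilde z(W))'=0.
\]
The polynomial $\Pi(f_1,f_2)$ has degree at most $nT\le T^2$, so it is zero. If $\deg f_1>\deg f_2$, then $f_1^n$ has higher degree than every other term in it, which is impossible.
\end{proof}

\paragraph{Case (a).}
Any two rows of $H$ are linearly independent. We can therefore choose $k_1,k_2\in\col H$ with
\begin{equation}\label{eq:kchoice}
\first(Dk_1)=1,\qquad \first(Dk_2)=2,\qquad \last(k_2)=T.
\end{equation}
Choose $h\in\col\tilde H$ with $\last(h)$ as large as possible, so that $\last(h)\ge T-r\ge2$. Let $(f_i,g_i)$ correspond to $(h,k_i)$. By \eqref{eq:degf},
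\[
\deg f_1=\last(h)-\nu>\last(h)-\nu-1=\deg f_2.
\]
If $\tilde\rho\tilde\phi\ne0$, then \eqref{eq:degg} gives $\deg g_1\le\deg g_2$, contradicting Lemma~\ref{lem:degree}. If $\tilde\rho\tilde\phi=0$ and $f_2$ is nonconstant, then $\deg g_1\le1\le\deg g_2$, with the same contradiction.

In the remaining situation, $\tilde\rho\tilde\phi=0$, $\nu=1$, and $\last(h)=2$. Then $\col\tilde H=\operatorname{span}(e_1,e_2)$. Also $\tilde\rho=\rho\ne0$, so $\tilde\phi=0$. For the pair $(e_1,k_2)$, $f$ is constant by \eqref{eq:degf}, while $g=-p_1\tilde d_1(e_2'k_2)\tilde z$ is not. This again contradicts the lemma.

\paragraph{Case (b).}
Multiply \eqref{eq:fg} on the left by the $T$th power of $B(\rho)$ and on the right by the $T$th power of $B(\tilde\rho)'$. Strong asymmetry implies that the polynomial
\[
(1-\rho w_1)^T(1-\tilde\rho w_2)^T\{f(z(w_1))-g(\tilde z(w_2))\}
\]
is zero. Hence $f$ and $g$ are constant for every pair $(h,k)$.

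Choose $k\in\col H$ with no zero entry and any nonzero $h\in\col\tilde H$. By \eqref{eq:degf}, $\nu=1$ and $h$ is a multiple of $e_1$. Thus $\tilde\rho=\rho\ne0$. If $\tilde\phi\ne0$, then \eqref{eq:degg} gives $\deg g=T-1\ge1$. If $\tilde\phi=0$, then $g$ is a nonzero multiple of $(e_2'k)\tilde z$. Either conclusion is a contradiction.

\subsection{Case (c): General Networks and Factor Paths}

Any complex matrix $\Xi$ with $\tilde H'\Xi H=0$ has rank at most $2r\le T-3$. We construct one of rank at least $T-2$.

In a unitary Schur basis, write $W=\Delta+\mathsf U$, where $\Delta$ is diagonal and $\mathsf U$ is strictly upper triangular. In this basis the transpose of $\tilde\Phi(W)$ in \eqref{eq:limit} becomes a conjugate transpose. Passing to a subsequence leaves two possibilities.

\paragraph{Step 1: $\|\mathsf U\|_N$ is bounded away from zero.}
The matrix
\[
A:=z(W)-z(\Delta)=(I_N-\rho W)^{-1}\mathsf U(I_N-\rho\Delta)^{-1}
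\]
is strictly upper triangular, and $\|A\|_N$ is bounded away from zero and infinity. It is orthogonal to $I_N$ and to every block of $\tilde\Phi(W)^*$.

Write $\Phi=P\Phi_1$, where $\Phi_1(w)=wR^{-1}R_w^{-1}$ is lower triangular with diagonal entries $z(w)$. Then $\langle\Phi_1(W),A\rangle$ is a bounded lower triangular matrix with diagonal entries $\|A\|_N^2$. Along a subsequence it has an invertible limit $\Gamma$. Taking the inner product of \eqref{eq:limit} with $A$ gives $\tilde H'P\Gamma DH=0$. Since $P$ has rank at least $T-1$, this is a contradiction.

\paragraph{Step 2: $\|\mathsf U\|_N\to0$.}
Let $\mu$ be a subsequential weak limit of the empirical distribution of the eigenvalues of $W$. It is supported in the closed unit disk, and
\[
\int\omega^j\bar\omega^l\,d\mu=\lim N^{-1}\tr\{W^j(W')^l\}\ge0.
\]
In particular, $\int\omega\,d\mu=0$ and $\int|\omega|^2d\mu>0$, so the support has at least two points. Let $\omega_1>0$ be the largest modulus on the support. Nonnegativity of the moments gives
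\[
\int|\omega_1+\omega|^{2n}d\mu
\ge\sum_{j=0}^n\binom nj^2\omega_1^{2n-2j}\int|\omega|^{2j}d\mu
\ge\binom{2n}n\int|\omega|^{2n}d\mu.
\]
Taking $2n$th roots and letting $n\to\infty$ shows that $|\omega_1+\omega|$ attains $2\omega_1$ on the support. Thus $\omega_1$ itself belongs to the support. Let $\omega_2$ be another support point, and put
\[
v=\omega_1-\omega_2,\qquad
b=(1-\rho\omega_1)(1-\rho\omega_2),\qquad
\tilde b=(1-\tilde\rho\omega_1)(1-\tilde\rho\omega_2).
\]
The M\"obius map $z$ sends the disk $|\omega|\le\omega_1$ onto a disk whose unique rightmost point is $z(\omega_1)$. Hence $v/b=z(\omega_1)-z(\omega_2)$ has positive real part. The same is true of $v/\tilde b$ and of $v$. Consequently,
\begin{equation}\label{eq:positive}
\bar v,\quad \bar vb,\quad\text{and}\quad v\tilde b^*\quad\text{have positive real parts.}
\end{equation}

We may replace $W$ by $\Delta$ in \eqref{eq:limit}. It follows by continuity that $\tilde H'\{\Phi(\omega)D+\tilde D\tilde\Phi(\omega)^*\}H$ is constant on the support of $\mu$. Take the difference between $\omega_1$ and $\omega_2$, using $\Phi(\omega_1)-\Phi(\omega_2)=vPR_{\omega_1}^{-1}R_{\omega_2}^{-1}$. After multiplication by invertible matrices on both sides, we find that
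\[
\Xi:=vPD(\tilde R_{\omega_1}\tilde R_{\omega_2})^*+\bar vR_{\omega_1}R_{\omega_2}\tilde DP'
\]
has rank at most $2r$. This matrix vanishes outside its five central diagonals.

If $p_0\phi\ne0$, its second subdiagonal consists of the nonzero numbers $\bar v\phi^2p_0\tilde d_t$. If $p_0\tilde\phi\ne0$, its second superdiagonal consists of the nonzero numbers $v\tilde\phi^2p_0d_t$. In either case a triangular submatrix shows that its rank is at least $T-2$.

Otherwise $p_0\phi=p_0\tilde\phi=0$, and $\Xi$ is tridiagonal with
\[
\Xi_{t+1,t}=p_1(v\tilde b^*d_t+\bar v\phi^2\tilde d_{t-1}),\qquad \tilde d_0:=0.
\]
If $p_1\ne0$, these entries are nonzero by \eqref{eq:positive}, and the rank is at least $T-1$. If $p_1=0$, then $p_0\ne0$ and $\phi=\tilde\phi=0$. In that case $\Xi=p_0(v\tilde b^*D+\bar vb\tilde D)$ is invertible by \eqref{eq:positive}. Each possibility is a contradiction, and Proposition~\ref{prop:separation} is proved.\qed

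\subsection{Proof of Proposition~\ref{prop:serial}}

Appendix~\ref{app:forms}, identity \eqref{eq:identity}, and equations \eqref{eq:K}--\eqref{eq:degg} do not use diagonality of $D$ or $\tilde D$. The rank conditions say that, on $\col H$, the functional $k\mapsto e_1'Dk$ is linearly independent of $k\mapsto e_2'Dk$ and also of $k\mapsto e_T'k$. Vectors satisfying \eqref{eq:kchoice} therefore exist. Since $\last(h)\ge T-r\ge3$, the polynomial $f_2$ is nonconstant. One of the first two contradictions in case (a) then applies. The bound of Proposition~\ref{prop:separation} follows, and with it the rate.\qed

\section{Proof of Theorem~\ref{thm:normal}}\label{app:normal}

\subsection{A Global Bound for All Parameters}

Let $\mathcal E_M$ be the event that $\|V\|^2\le MN$ and
\[
\|m(\alpha_0)\|+N^{-1}\|(Z,\Lambda)'J\eps\|+\|N^{-1}\eps'J\eps-D_0\|\le MN^{-1/2}.
\]
Its probability tends to one as $M\to\infty$, uniformly in $N$. We claim that for each $M$ and all large $N$, on $\mathcal E_M$ and for every $\tilde\alpha$,
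\begin{equation}\label{eq:global}
\|\tilde\theta-\theta_0\|+\|\tilde D-D_0\|+\|F'\tilde H\|\le C_M\,\epsilon,
\qquad \epsilon:=\|m(\tilde\alpha)\|+N^{-1/2}.
\end{equation}
It suffices to prove this along an arbitrary sequence of parameters and samples in $\mathcal E_M$. Put $\eta=\epsilon+|\tilde\rho-\rho_0|+|\tilde\phi-\phi_0|$.

\paragraph{Step 1: slopes.}
With $b=\beta_0-\tilde\beta$, the rows of $m_0(\tilde\alpha)$ that correspond to $Z$ give
\[
N^{-1}Z'J(\Lambda F'+X\cdot b)\tilde H=O(\eta).
\]
Since $\tilde H$ has $T-r$ orthonormal columns, the singular value in Assumption~\ref{ass:rank}.1 is $O(\eta)$. Hence $b=O(\eta)$. Let $\Gamma_N=N^{-1}Z'J\Lambda$ and $\Psi_N=N^{-1}\Lambda'J\Lambda$. The preceding display and the bound $S(\tilde\theta)'m_0(\tilde\alpha)=O(\epsilon)$ now give
\begin{equation}\label{eq:static}
\Gamma_NF'\tilde H=O(\eta),\qquad (F\Psi_NF'+D_0-\tilde D)\tilde H=O(\eta).
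\end{equation}

\paragraph{Step 2: factors and variances.}
This step adapts the identification argument of Anderson and Rubin (1956). Let $\chi=\|F'\tilde H\|+\|\tilde D-D_0\|$, and suppose that $\eta/\chi\to0$ along a subsequence. Take further limits
\[
F'\tilde H/\chi\to K,\qquad(\tilde D-D_0)/\chi\to E,\qquad\Gamma_N\to\Gamma,\qquad\Psi_N\to\Psi,
\]
and let $\chi$ and $\tilde H$ converge too. Then $(K,E)\ne0$, $E$ is diagonal, and $\Psi$ is invertible. In the limit, \eqref{eq:static} gives
\[
\Gamma K=0,\qquad F\Psi K=E\tilde H,\qquad F'\tilde H=\chi K.
\]
The matrix $K$ is $r\times(T-r)$, and Assumption~\ref{ass:rank}.2 implies that its rank is at most $T-r-1$. Choose $u\ne0$ with $Ku=0$. Then $h=\tilde Hu$ is a nonzero element of $\col H_0$ with $Eh=0$. By general position, $h$ has fewer than $T-r$ zero entries. So $E$ has fewer than $T-r$ nonzero entries.

The corresponding rows of $H_0$ are linearly independent. Thus $H_0'E\tilde H=H_0'F\Psi K=0$ implies $E\tilde H=0$, and hence $K=0$. It follows that $\col\tilde H=\col H_0$. Since $H_0$ has no zero row, $E=0$, a contradiction. Therefore $\chi=O(\eta)$.

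If $\rho_0\ne0$, Proposition~\ref{prop:separation} gives $\eta=O(\epsilon)$, and \eqref{eq:global} follows.

\paragraph{Step 3: the case $\rho_0=0$.}
Here $T\ge2r+3$, and Proposition~\ref{prop:separation} gives $\tilde\rho=O(\epsilon)$. Equations \eqref{eq:identity} and \eqref{eq:K} with $j=0$ then give $\tilde H'K_0H_0=O(\epsilon)$.

Suppose that $\epsilon/|\phi_0-\tilde\phi|\to0$ along a subsequence. By Step 2, we may assume that $(D_0-\tilde D)/(\phi_0-\tilde\phi)$ converges to a diagonal matrix $E$. We may also assume that $\phi_0-\tilde\phi\to\gamma$ and that $\tilde H$ converges. Since $RK_0\tilde R'=\tilde RD_0\tilde R'-R\tilde DR'$,
\[
\frac{RK_0\tilde R'}{\phi_0-\tilde\phi}\to
\Xi:=RER'+LD_0R'+RD_0L'+\gamma LD_0L'.
\]
In the limit $\tilde R=R+\gamma L$ and $\tilde H'R^{-1}\Xi\tilde R^{-\prime}H_0=0$. Thus $\Xi$ maps the $(T-r)$-dimensional space $\ker(F'\tilde R')$ into a space of dimension $r$, so
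\begin{equation}\label{eq:exceptional}
\dim\{\ker\Xi\cap\ker(F'\tilde R')\}\ge T-2r.
\end{equation}
We show that, for almost every $(F,D_0)$, no pair $(\gamma,E)$ satisfies \eqref{eq:exceptional}.

The matrix $\Xi$ is symmetric and tridiagonal. Writing $d_t$ for the diagonal entries of $D_0$, and setting $d_0=E_{00}=0$, we have
\[
\Xi_{tt}=E_{tt}+\phi_0^2E_{t-1,t-1}+(\gamma-2\phi_0)d_{t-1},
\qquad
\Xi_{t+1,t}=d_t-\phi_0E_{tt}.
\]
Solving recursively shows that $d_1,\dots,d_{T-1}$ are polynomial functions of $(\gamma,\Xi)$.

Symmetric tridiagonal matrices of rank $n$ form a semialgebraic set of dimension at most $2n$. Indeed, each irreducible block has nullity at most one. There must therefore be $T-n$ singular blocks and at least $T-n-1$ zero subdiagonal entries, which leaves at most $2n$ of the $2T-1$ coordinates free.

Given $\gamma$ and $\Xi$ of rank $n\le2r$, condition \eqref{eq:exceptional} says that $F'\tilde R'$ has rank at most $2r-n$ on $\ker\Xi$. This restriction is an $r\times(T-n)$ matrix that depends linearly and surjectively on $F$. So $F$ lies in a set of codimension $(T-2r)(n-r)_+$. The triples $(\gamma,\Xi,F)$ that satisfy \eqref{eq:exceptional} thus form a semialgebraic set of dimension at most
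\[
\max_{n\le2r}\{1+2n+Tr-(T-2r)(n-r)_+\}=Tr+2r+1<Tr+T-1.
\]
Its polynomial image in the $(Tr+T-1)$-dimensional space of $(F,d_1,\dots,d_{T-1})$ is Lebesgue-null. This defines the exceptional set in the theorem. Outside it, $\tilde\phi-\phi_0=O(\epsilon)$, and \eqref{eq:global} follows.

\subsection{Linearization and Limiting Distribution}

By \eqref{eq:global}, $\hat\alpha-\alpha_0=O_p(N^{-1/2})$ in the local coordinates. Let $u$ be a unit vector that minimizes $\|Gu\|$, and apply \eqref{eq:global} at $\tilde\alpha=\alpha_0+N^{-1/4}u$. By \eqref{eq:smooth}, on $\mathcal E_M$,
\[
cN^{-1/4}\le C_M\{N^{-1/4}\|Gu\|+O_p(N^{-1/2})\}.
\]
Since $G$ is nonrandom, its smallest singular value is bounded away from zero. Expanding the first-order condition $\nabla m(\hat\alpha)'m(\hat\alpha)=0$ now gives
\begin{equation}\label{eq:linear}
\sqrt N(\hat\alpha-\alpha_0)=-(G'G)^{-1}G'\sqrt N\,m(\alpha_0)+o_p(1).
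\end{equation}

Fix a unit vector $u$ and let $\ell=G(G'G)^{-1}u$. The vector $\ell$ is bounded and the weights $C^{|j|+1}/|j|!$ are summable. Hence $\psi=\sqrt N\ell'm(\alpha_0)$ has the form in Lemma~\ref{lem:forms}. We must show that $\Var\psi=u'\Sigma_Nu$ is bounded away from zero, uniformly in $u$.

Suppose first that the errors are Gaussian. This does not change $G$, which depends only on their first two moments. Hold $\Lambda$ and $\delta$ fixed, and let $s$ be the likelihood score for $\alpha$ at $\alpha_0$. The derivatives of the mean of $\vecop Y$ have norm $O(\sqrt N)$. The inverse and the derivatives of its covariance matrix have bounded norms. Therefore $\Var(u's)\le CN$. Differentiating $\E_\alpha m(\alpha)=0$ gives $G=-\E\{m(\alpha_0)s'\}$, so
\[
1=(\ell'Gu)^2\le\Var\{\ell'm(\alpha_0)\}\Var(u's)\le C\Var\psi.
\]

For general errors,
\[
N\Var\psi=\sum_i\Var(\mu_i'\varepsilon_i+\varepsilon_i'Q_{ii}\varepsilon_i)
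+\sum_{l<i}\Var\{\varepsilon_i'(Q_{il}+Q_{li}')\varepsilon_l\}.
\]
The second sum equals its Gaussian value. By Assumption~\ref{ass:rank}.3, each term of the first sum is at least $c(\|\mu_i\|^2+\|Q_{ii}+Q_{ii}'\|^2)$, and hence at least a constant times its Gaussian value. Thus $\Var\psi\ge c$. Lemma~\ref{lem:forms}(iii), \eqref{eq:linear}, and the Cram\'er--Wold device along subsequences on which $\Sigma_N$ converges give
\[
\Sigma_N^{-1/2}\sqrt N(\hat\alpha-\alpha_0)\Rightarrow\mathcal N(0,I).
\]

\subsection{Feasible Covariance}

For $a=(j,s,u)$, put $\kappa_a=C^{|j|+1}/|j|!$, so that $\sum_a\kappa_a$ is bounded. Let $\xi^0_{a,i}$ be $\xi_{a,i}(\alpha_0)$ with $\{JU(\theta_0)h_u\}_i$ replaced by $\varepsilon_i'h_u$. The sum over $i$ is unchanged, because $A_j\ones_N=0$. The variables $\xi^0_{a,i}/\kappa_a$ have the form in Lemma~\ref{lem:forms}, with blocks $Q_{a,il}/\kappa_a$.

Let $\Omega^0$ be \eqref{eq:Omegahat} computed from $\xi^0$ and the true $Q$ and $D$. Parts (i) and (ii) of the lemma and polarization give $\E|\Omega^0_{ab}-\Omega_{ab}|\le C\kappa_a\kappa_bN^{2/q-1}$.

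Next, $\max_l\|V_{l\cdot}\|=O_p(N^{1/q})$, while $\hat\alpha-\alpha_0$ and $N^{-1}\sum_i\varepsilon_i$ are $O_p(N^{-1/2})$. Hence, with a factor common to all $a$ and $i$,
\[
|\hat\xi_{a,i}-\xi^0_{a,i}|\le O_p(N^{1/q-1/2})\big\{\kappa_a+|(A_j'v_s)_i|/|j|!\big\}.
\]
It follows that $N^{-1}\sum_i(\hat\xi_{a,i}-\xi^0_{a,i})^2\le o_p(1)\kappa_a^2$, uniformly in $a$. The trace term in \eqref{eq:Omegahat} is Lipschitz in $\alpha$ with constant $C\kappa_a\kappa_b$. Applying Cauchy--Schwarz and summing over $a$ and $b$ gives $\|\hat\Omega-\Omega\|=o_p(1)$. Together with \eqref{eq:smooth}, this yields $\hat\Sigma-\Sigma_N=o_p(1)$.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

When $W$ is symmetric, express the cross section in an orthonormal basis of its eigenvectors, and take standard normal errors. Draw the transformed rows of $\Lambda F'$ independently. The row with eigenvalue $w\in[-1,1]$ has distribution $\mathcal N(0,\Psi_w)$, where the range of $\Psi_w$ lies in $\col F$. The transformed rows of $Y$ are then independent, centered, and Gaussian, with covariances
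\begin{equation}\label{eq:rowcov}
R_w^{-1}(I_T+\Psi_w)R_w^{-\prime}.
\end{equation}
Write $x=1/(1-\rho w)$, which is positive and bounded away from zero and infinity.

\paragraph{Part (i).}
Multiplying period $t$ by $(-1)^t$ changes the sign of $\phi$, so we may assume $\phi>0$. Let $\tilde\rho=\rho$, $\tilde\phi=\tau\phi$, and $\gamma=\phi-\tilde\phi>0$. The matrix $M=\tilde R_wR_w^{-1}$ satisfies
\[
M=I_T+\gamma\sum_{j\ge1}x^j\phi^{j-1}L^j,
\qquad
M^{-1}=I_T-\gamma\sum_{j\ge1}x^j\tilde\phi^{j-1}L^j.
\]
Define $h\in\R^T$ by
\[
h_1=2,\qquad h_t=\tau^{t-2}(\tau-1)\quad(1<t<T),\qquad h_T=-2\tau^{T-2}.
\]
Let $F$ span $\ones_T^\perp$ and let $\tilde F$ span $h^\perp$. Both are in general position, because $\ones_T$ and $h$ have no zero entry.

For $1\le j<T$, we have $\sum_{t\le j}h_t=1+\tau^{j-1}$ and $\sum_{t>j}h_t=-\tau^{j-1}-\tau^{T-2}$. Hence $h'\{L^j+\tau^{j-1}(L')^j\}\ones_T=0$, and so $h'(M-M^{-\prime})\ones_T=0$ for every $w$. With $\Gamma=MM'-I_T$ and $k=M^{-\prime}\ones_T$, this reads $h'\Gamma k=0$.

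As $\tau\uparrow1$, uniformly in $w$,
\[
k\to\ones_T,\qquad h\to2(e_1-e_T),\qquad
\Gamma/\gamma\to\sum_{j\ge1}x^j\phi^{j-1}\{L^j+(L')^j\}.
\]
The last matrix has zero diagonal and positive off-diagonal entries. Thus $h'\Gamma h<0<k'\Gamma k$ for all $w$ when $\tau$ is close to one.

Let $\Pi$ be the orthogonal projector onto $\{h,k\}^\perp$. For $\kappa>0$, define
\[
\Psi^\circ=-\frac{\Gamma hh'\Gamma}{h'\Gamma h}+\kappa\Pi,\qquad
\Psi_w=M^{-1}\Psi^\circ M^{-\prime},\qquad
\tilde\Psi_w=\Gamma+\Psi^\circ.
\]
Then $\Psi_w$ is positive semidefinite, $\Psi_w\ones_T=0$, and $\tilde\Psi_wh=0$. Moreover,
\[
\tilde\Psi_w=\frac{\Gamma kk'\Gamma}{k'\Gamma k}
+\Big(\Gamma-\frac{\Gamma hh'\Gamma}{h'\Gamma h}-\frac{\Gamma kk'\Gamma}{k'\Gamma k}\Big)+\kappa\Pi.
\]
The matrix in parentheses is bounded in $w$ and annihilates $h$ and $k$. So $\tilde\Psi_w$ is positive semidefinite for all $w$ when $\kappa$ is large. Finally, $M(I_T+\Psi_w)M'=I_T+\tilde\Psi_w$. The covariances \eqref{eq:rowcov} therefore agree under the two parameter values.

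\paragraph{Part (ii).}
Take $F$ of rank $T$ and $D=I_T$. For large $\kappa$, draw $\vecop(\Lambda F')$ from $\mathcal N(0,\kappa\,\mathcal C(\theta)\mathcal C(\theta)'-I_{NT})$. Then $\vecop Y\sim\mathcal N(0,\kappa I_{NT})$ under either value of $\theta$.

\paragraph{Part (iii).}
Write $L+L'=S_+-S_-$, where $S_+$ and $S_-$ are the positive and negative parts. Each has rank $\lfloor T/2\rfloor\le r$. Let $F$ and $\tilde F$ consist of the eigenvectors for the $r$ largest and the $r$ smallest eigenvalues. With $\vartheta_t=t\pi/(T+1)$, the entries of $F$ are $\sin(j\vartheta_t)$ for $j\le r$. These equal $\sin\vartheta_t$ times a polynomial of degree $j-1$ in $\cos\vartheta_t$, so $F$ is in general position by the Vandermonde determinant. So is $\tilde F$, which differs from $F$ by the signs of its rows.

Let $\gamma=cN^{-1/4}$. Use $\Psi_w=\gamma xS_+$ with $\phi=0$, and use $\Psi_w=\gamma xS_-$ with $\phi=\gamma$. Both covariances \eqref{eq:rowcov} equal $x^2(I_T+\gamma xS_+)+O(\gamma^2)$, uniformly in $w$. The Kullback--Leibler divergence between the two samples is therefore $O(N\gamma^4)=O(c^4)$. Pinsker's inequality gives the claim.

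\paragraph{Part (iv).}
Take $d_t=(\phi\tilde\phi)^t$ and $\tilde D=(\tilde\phi/\phi)D$. Direct multiplication gives
\[
\tilde RD\tilde R'-R\tilde DR'=(1-\tilde\phi/\phi)\,d_1e_1e_1'.
\]
With $f=\{(1-\tilde\phi/\phi)d_1\}^{1/2}R^{-1}e_1$, this is equivalent to $R^{-1}DR^{-\prime}=\tilde R^{-1}(\tilde D+ff')\tilde R^{-\prime}$. Thus $(\phi,D)$ with zero loadings generates the same distribution as $(\tilde\phi,\tilde D)$ with the single factor path $f$ and independent standard normal loadings.\qed

\end{document}
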